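\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathsf T}
\newcommand{\BB}{\mathsf B}
\newcommand{\an}{\mathsf a}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}

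\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A nonlinear point interaction from two-body forces]{Many-body derivation of a two dimensional Schr\"odinger equation with Coulomb potential and nonlinear point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a planar Schr\"odinger equation with a Coulomb potential and a nonlinear point interaction from linear quantum mechanics with two-body forces only. The system consists of $N$ bosons of mass $m$, which do not interact with each other, and one trapped nucleus of mass $M$, which acts on each boson by a Coulomb and a zero-range force. We prove that, as $N\to\infty$, a well-prepared condensate persists and feels a point interaction of strength $\alpha-\kappa(1+\ln|q|^2)$. Here $q$ is the coefficient of its logarithmic singularity and $\kappa=m/(4\pi(m+M))$. The nonlinearity is created by the recoil of the nucleus. When a self-attraction of the bosons is added, the many-body ground states converge to NLS ground states with Coulomb potential and a self-consistent point interaction.
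\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation in the plane written formally as
\begin{equation}\label{eq:formal}
\ii\partial_tu=\big(-\Delta+\nu|x|^{-1}+\alpha(q)\delta_0\big)u,\qquad \alpha(q)=\alpha-\kappa\big(1+\ln|q|^2\big).
\end{equation}
The last term stands for the boundary condition $u=-\frac{q}{2\pi}\ln|x|+\alpha(q)q+o(1)$ as $x\to0$, and $q=q(t)$ is called the charge of $u$. The point interaction is linear if $\kappa=0$ and nonlinear otherwise.

In physics, equations with point interactions are used for a Bose--Einstein condensate in contact with an impurity of negligible size. The impurity is normally taken to be a fixed centre, and its effect on the condensate is postulated rather than computed.

In mathematics, two families of such models have been developed. The first couples a linear point interaction with a power nonlinearity. In the plane one knows well-posedness \cite{CFN} and existence, stability properties and uniqueness of ground states \cite{ABCT,FGI,Fu}. Boni and Gallone \cite{BG} added the Coulomb field of the impurity and proved that ground states exist at every mass and are positive, radial and singular. In the second family the strength of the interaction depends on the solution, as in \eqref{eq:formal}; see \cite{AT} for the line, \cite{CCT} for the plane, and the review \cite{Te}.

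The microscopic origin of these models is much less understood. The derivation of a nonlinear point interaction from a many-body system is listed as open in \cite[Section 7]{Te}. In dimensions one and three such interactions have been obtained as limits of other nonlinear equations \cite{CFNT1,CFNT3}. The result closest to ours is due to Adami and Lee \cite{AL}, who obtained the defocusing cubic model on the line from bosons with a shrinking three-body potential. There the nonlinearity reflects a force between two bosons which acts near the impurity. For a mobile impurity at weak coupling one finds instead a linear Fr\"ohlich Hamiltonian \cite{MS,LP}. For planar bosons with point interactions between all pairs, the growth of the ground state energy was recently determined by Frank and Seiringer \cite{FS}.

We show that no force between the bosons is needed. An ideal Bose gas which interacts with one nucleus of finite mass through the usual two-body point interaction obeys \eqref{eq:formal} with an explicit $\kappa>0$. To our knowledge, this is the first derivation of a nonlinear point interaction from two-body forces. We also give a many-body derivation of the ground states of \cite{BG}, in which the strength of the point interaction is determined self-consistently.

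The mechanism is the following. The condensate confines the nucleus to a region of size $(\sqrt N|q|)^{-1}$. Bosons of larger wavelength see a fixed centre, while those of smaller wavelength scatter with the reduced mass. In the plane every dyadic scale contributes equally to the coupling constant, so the $q$-dependent crossover produces the term $\ln|q|^2$. Near the crossover the system is a polaron, of the type constructed in \cite{LS}, with no small parameter. Its excitations oscillate at frequencies of order $N$, and we do not follow them in time. We control them through a relative energy that contains the generator of dilations. By the exact virial identity, the time derivative of this quantity is again a Hamiltonian of the original type, so a static lower bound closes the Gr\"onwall argument.

Several tools are borrowed. The zero-range Hamiltonian is that of \cite{DFT,DR}; see also \cite{GL,GH}. We use the trial states of \cite{LLP}, the localization of a polaron as in \cite{LT}, a localization in particle number in the spirit of \cite{LSo}, and the excitation map of \cite{LNSS}. Relative entropy and energy methods go back to \cite{Ya} and, for condensates, to \cite{Pi}. The one-body virial identity with a point interaction is in \cite{FN}.

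Some questions remain. Our dynamical result needs well-prepared data, stops if the charge vanishes, and gives no rate. The power nonlinearity of \cite{BG} is derived for ground states only.

\subsection*{Notation.}
We write $\|\cdot\|$ for $L^2$ norms, $\av k=(1+|k|^2)^{1/2}$, and $\av Y$ for the expectation of an operator $Y$. Scalar products are antilinear on the left, the Fourier transform is unitary, and $k$ also denotes $-\ii\nabla$. The annihilation operator of $v$ is $\an(v)$, and $\dG(B)=\sum_iB_i$. We set $\ell:=1+\ln N$.

\subsection{Setting and main results}
Fix the mass ratio $\eta=m/M>0$ and $\alpha,\nu\in\R$, and put
\[
\sigma:=\frac1{4\pi(1+\eta)},\qquad \kappa:=\frac1{4\pi}-\sigma=\eta\sigma,\qquad \nn(t):=-\kappa\,t\ln t .
\]
Let $\G_\la=(-\Delta+\la)^{-1}\delta_0$ and $\theta_\la=\frac1{2\pi}(\gamma_E+\ln\frac{\sqrt\la}2)$, with $\gamma_E$ Euler's constant. For $u=\phi_\la+q\G_\la$ in $\D:=H^1(\R^2)+\C\,\G_\la$ define
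\begin{align}
Q_\nu(u)&:=\|\nabla\phi_\la\|^2+\la\big(\|\phi_\la\|^2-\|u\|^2\big)+(\alpha+\theta_\la)|q|^2+\nu\int\frac{|u|^2}{|x|},\label{eq:Q}\\
\E_\nu(u)&:=Q_\nu(u)+\nn(|q|^2).\notag
\end{align}
The form $Q_\nu$ does not depend on $\la>0$ and is the form of the operator $H_{\nu,\alpha}$ of \cite{BG}; see Appendix \ref{app:B}. We write $q_u$ for the charge of $u$ when needed, and
\[
\|u\|_\D^2:=\|\phi_1\|_{H^1}^2+|q|^2,\qquad \X:=\{u\in\D: xu\in L^2\},\qquad \|u\|_\X^2:=\|u\|_\D^2+\|xu\|^2 .
\]

\begin{definition}
A \emph{regular solution} of \eqref{eq:formal} is a function $u\in C^\infty([0,T];\D)$ with $\|u(t)\|=1$ and $q(t)\ne0$ such that
\begin{equation}\label{eq:weak}
\ii\av{w,\partial_tu}=Q^t(w,u):=Q_\nu(w,u)+\nn'(|q(t)|^2)\,\overline{q_w}\,q_u\qquad\forall w\in\D,
\end{equation}
and such that $\vartheta u\in C^\infty([0,T];\mathcal S(\R^2))$ for every smooth $\vartheta$ equal to $0$ near the origin and to $1$ near infinity.
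\end{definition}

We turn to the microscopic model. The nucleus has position $y$ and the bosons have positions $x_1,\dots,x_N$. On $\HH_N:=L^2(\R^2_y)\otimes L^2_{\rm sym}(\R^{2N})$ let $\T:=-\eta\Delta_y-\sum_i\Delta_{x_i}$ and consider
\begin{equation}\label{eq:cutoff}
\T-g_\chi\sum_{i=1}^N\kb{v_\chi(\cdot-y)}{v_\chi(\cdot-y)}_i,\qquad \widehat{v_\chi}=\frac{\chi}{2\pi},\qquad \frac1{g_\chi}=\frac1{4\pi^2}\int\frac{\chi(k)^2\,\ud k}{(1+\eta)k^2+\ep_N}.
\end{equation}
Here $\chi$ is a \emph{cutoff at $\Lambda$}, that is, a radial nonincreasing function of compact support with $\mathbf 1_{|k|\le\Lambda}\le\chi\le1$. As $\Lambda\to\infty$ at fixed large $N$, these operators converge in the norm resolvent sense to the zero-range Hamiltonian with boson--nucleus binding energy $\ep_N$ (Section \ref{sec:form}). We denote its form by $h_N$ and its form domain by $\QQ_N$. We choose
\begin{equation}\label{eq:eps}
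\ep_N:=(1+\eta)\,e^{(\cc-\alpha-\theta_1)/\sigma}\,N^{-\eta},
\end{equation}
where $\cc=\cc(\eta)$ is the constant of Lemma \ref{lem:c}. Thus $\alpha$ just parametrizes the prefactor of $N^{-\eta}$. The Hamiltonian $H_N$ is defined by the form
\[
H_N[\Psi]:=h_N[\Psi]+\Big\langle\sum_i\frac\nu{|x_i-y|}+U_N(y)\Big\rangle,\qquad U_N(y):=N\ell\big(1-e^{-\sqrt N|y|^2}\big).
\]
The trap $U_N$ acts on the nucleus alone. It fixes the position of the point interaction and does not contribute to the limiting energy. We denote by $\gamma_\Psi$ the one-boson density matrix of a unit vector $\Psi$, with $\Tr\gamma_\Psi=1$, and we set $X^2:=\sum_i|x_i|^2+|y|^2/\eta$.

\begin{definition}
Unit vectors $\Psi_N\in\QQ_N$ are \emph{well prepared} for a unit vector $u_0\in\X$ if $\gamma_{\Psi_N}\to\kb{u_0}{u_0}$ in trace norm and
\[
\limsup_{N\to\infty}N^{-1}H_N[\Psi_N]\le\E_\nu(u_0),\qquad \limsup_{N\to\infty}N^{-1}\av{\Psi_N,X^2\Psi_N}\le\|xu_0\|^2 .
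\]
\end{definition}

The next proposition shows that there are many such solutions and states.

\begin{proposition}\label{prop:data}
\leavevmode
\begin{itemize}
\item[(i)] Every unit vector of $\X$ admits a well-prepared sequence.
\item[(ii)] For $u_0$ in a dense subset of $\{u\in\D:\|u\|=1\}$, equation \eqref{eq:formal} has a solution with datum $u_0$ which is regular on $[0,T]$ for all $T<T^*$, where $T^*>0$ and either $T^*=\infty$ or $\liminf_{t\uparrow T^*}|q(t)|=0$. If $\E_\nu(u_0)<-\min\{\nu,0\}^2$, then $T^*=\infty$.
\end{itemize}
\end{proposition}

Our first and main result concerns the dynamics.

\begin{theorem}\label{thm:dyn}
Let $\eta>0$ and $\alpha,\nu\in\R$. Let $u$ be a regular solution of \eqref{eq:formal} on $[0,T]$, and let $\Psi_N$ be well prepared for $u(0)$. Then for every $t\in[0,T]$
\[
\lim_{N\to\infty}\Tr\Big|\gamma_{e^{-\ii tH_N}\Psi_N}-\kb{u(t)}{u(t)}\Big|=0 .
\]
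\end{theorem}

The second result concerns ground states and includes a self-attraction. Let $\varrho$ be an even Schwartz probability density, $\varrho_N=N^{2\beta}\varrho(N^\beta\cdot)$ with $0<\beta<1/6$, and
\[
J(\rho):=\frac2p\,\mu^{\frac p2-1}\!\int\rho^{p/2},\qquad \rho_X:=\frac1N\sum_i\varrho_N(\cdot-x_i),\qquad H_N^\mu:=H_N-NJ(\rho_X).
\]
For $p=4$ the new term is, up to a constant, the pair interaction $-\frac\mu N\sum_{i<j}\varrho_N*\varrho_N(x_i-x_j)$. For $p<4$ it is a density-dependent force. Let $\mu_*$ be the best constant in $\mu_*\|\phi\|_4^4\le2\|\phi\|^2\|\nabla\phi\|^2$, and set
\[
\F(u):=\E_\nu(u)-J(|u|^2),\qquad e_\mu:=\inf\{\F(u):u\in\D,\ \|u\|=1\}.
\]

\begin{theorem}\label{thm:gs}
Let $\eta>0$, $\alpha\in\R$ and $\nu\le0$. Assume either $2<p<4$ and $\mu>0$, or $p=4$ and $0<\mu<\mu_*$. Then $N^{-1}\inf\spec H_N^\mu\to e_\mu$, and the set $\mathcal M$ of minimizers for $e_\mu$ is not empty. If $\|\Psi_N\|=1$ and $H_N^\mu[\Psi_N]=Ne_\mu+o(N)$, then along a subsequence
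\[
\gamma_{\Psi_N}\longrightarrow\int_{\mathcal M}\kb uu\,\ud P(u)
\]
in trace norm, for a probability measure $P$. Every $u\in\mathcal M$ has $q\ne0$, and $\sqrt\mu\,u$ minimizes at mass $\mu$ the energy $\frac12Q_\nu(v)-\frac1p\|v\|_p^p$ with $\alpha$ replaced by $\alpha-\kappa(1+\ln|q|^2)$.
\end{theorem}

The last energy is the one studied in \cite{BG}. For $\nu<0$ and $2<p<4$, its minimizers are shown there to be positive, radial and decreasing up to a phase, so the same holds for the elements of $\mathcal M$.

\section{Preliminaries}

\subsection{Properties of the energy $\E_\nu$}
The space $\D$ embeds in $H^{3/4}$, and $|x|^{-1}\le C\av k$ by Kato's inequality. Comparing \eqref{eq:Q} at $\la$ and at $1$ gives
\[
|q|^2\ln\la\le4\pi\big(\|u\|_\D^2+\la\|u\|^2\big).
\]
Hence $|q|^2$, $\|u\|_{H^{1/2}}^2$ and $Q_\nu(u)-\|u\|_\D^2$ are \emph{of lower order}, meaning that they are bounded in modulus by $\delta\|u\|_\D^2+C_\delta\|u\|^2$ for every $\delta>0$. Take $\la=|q|^2$ and recall that $4\pi\kappa<1$. For $\|u\|\le2$ we obtain
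\begin{equation}\label{eq:coer}
|q|^2\ln_+|q|^2\le4\pi\|u\|_\D^2+C|q|^2,\qquad \E_\nu(u)\ge C^{-1}\|u\|_\D^2-C .
\end{equation}
The function $m\mapsto\E_\nu(\sqrt m\,u)$ is concave and vanishes at $0$. Since $\G_\la(Rx)=\G_{\la R^2}(x)$, we also have
\begin{equation}\label{eq:scal}
\E_0\big(Ru(R\,\cdot)\big)=R^2\big(\E_0(u)+2\sigma|q|^2\ln R\big).
\end{equation}
Finally, let $\G^{>K}$ have Fourier transform $\mathbf 1_{|k|>K}/(2\pi k^2)$. If $\widehat w$ is supported in $|k|\le K$, then letting $\la\to0$ in \eqref{eq:Q} yields
\begin{equation}\label{eq:tail}
Q_0(w+q\G^{>K})=\|\nabla w\|^2-2\re\overline q\,w(0)+(\alpha+\theta_{K^2})|q|^2 .
\end{equation}

\subsection{The zero-range form}\label{sec:form}
In the many-body problem we fix
\[
\la:=N\ell^{4+2\eta},\qquad \tau:=\T+\la,\qquad s:=\ell^{-1/4},\qquad \Omega:=(\tau/\la)^s,
\]
and use the same symbols on $\HH_N$ and $\HH_{N-1}$. Let $A_\chi:=\an(v_\chi(\cdot-y)):\HH_N\to\HH_{N-1}$, $G_\chi:=\tau^{-1}A_\chi^*$ and $\Phi_\chi:=g_\chi^{-1}-A_\chi\tau^{-1}A_\chi^*$. The form of \eqref{eq:cutoff} is the minimum over $\xi\in\HH_{N-1}$ of
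\begin{equation}\label{eq:aux}
\begin{split}
h_\chi[\Psi,\xi]&:=\av{\Psi,\T\Psi}-2\re\av{\xi,A_\chi\Psi}+g_\chi^{-1}\|\xi\|^2\\
&\phantom:=\|\tau^{1/2}(\Psi-G_\chi\xi)\|^2+\av{\xi,\Phi_\chi\xi}-\la\|\Psi\|^2 .
\end{split}
\end{equation}
The operators $G_\chi$ and $\Phi_\chi$ make sense for $\chi\equiv1$, and we then call them $G$ and $\Phi$. Their formulas, and the proofs of the next two lemmas, are in Appendix \ref{app:A}.

\begin{lemma}\label{lem:uv}
Let $\alpha$ range in a bounded set and let $N$ be large. Let $\chi\equiv1$, or let $\chi$ be a cutoff at $\Lambda\ge\sqrt\la$. Then $\Phi_\chi\ge1$ and $\|(\tau/\la)^{1/4}G_\chi\Omega\|^2\le C\ell/\la$. For a cutoff, moreover,
\[
\sqrt\la\,\|(\tau/\la)^{1/4}(G-G_\chi)\Omega\|+\|\Omega^{-1}(\Phi-\Phi_\chi)\Omega^{-1}\|+\|\Omega^{-1}(\Phi^{-1}-\Phi_\chi^{-1})\Omega^{-1}\|\le C\ell\Big(\frac\la{\Lambda^2}\Big)^{s}.
\]
\end{lemma}

It follows that the resolvents $\tau^{-1}+G_\chi\Phi_\chi^{-1}G_\chi^*$ of \eqref{eq:cutoff} converge in norm. The limit operator has the closed form
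\[
h_N[\Psi]=\|\tau^{1/2}\phi\|^2+\av{\xi,\Phi\xi}-\la\|\Psi\|^2,\qquad \QQ_N=\{\Psi=\phi+G\xi:\phi\in H^1,\ \xi\in D(\Phi^{1/2})\}.
\]
The \emph{charge} $\xi$ is determined by $\Psi$. Indeed, $\tau G\xi$ vanishes on test functions supported off the planes $x_i=y$, and these are dense in $H^1$. By Lemma \ref{lem:uv}, $\QQ_N\subset H^{1/2}$ and the Coulomb term is a small form perturbation for large $N$. The operator $\Phi$ depends on $\ep_N$ only through the summand $-\sigma\ln\ep_N$. Thus replacing $\alpha$ by $\alpha+a$ adds $a\|\xi\|^2$ to $h_N$.

We write $D=-\ii(x\cdot\nabla+1)$ for the generator of dilations and $D_N$ for its sum over all $N+1$ particles. For a function $S$ of all positions, $|\nabla S|^2:=\eta|\nabla_yS|^2+\sum_i|\nabla_{x_i}S|^2$ and $j_S[\Psi]:=\av{\Psi,\ii[\T,S]\Psi}$.

\begin{lemma}\label{lem:cov}
The following unitary operators preserve $\QQ_N$ and act on $h_N$ as stated.
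\begin{itemize}
\item[(a)] If $S$ is real, smooth and symmetric in the $x_i$, with bounded first and second derivatives, then $h_N[e^{\ii S}\Psi]=h_N[\Psi]+j_S[\Psi]+\av{|\nabla S|^2}$. The charge is multiplied by $e^{\ii S}|_{x_1=y}$.
\item[(b)] If $F=F^*$ has finite rank and range in $H^{3/2}(\R^2)$, then
\[
h_N[e^{\ii\dG(F)}\Psi]=h_N[\Psi]+\av{\dG(e^{-\ii F}k^2e^{\ii F}-k^2)}-2\re\av{\xi,\an((e^{-\ii F}-1)\delta_y)\Psi}.
\]
\item[(c)] For $z\in\R$, $h_N[e^{\ii zD_N}\Psi]=e^{2z}\big(h_N[\Psi]+2\sigma z\|\xi\|^2\big)$.
\end{itemize}
The same formulas hold for $Q_0$ on $\D$, with $0,q,\frac1{4\pi}$ in place of $y,\xi,\sigma$.
\end{lemma}

Note that (c) has the same coefficient $\sigma$ as \eqref{eq:scal}. We record two consequences of (a). Since $h_N[e^{\ii zS}\Psi]\ge-\la\|\Psi\|^2$ for all real $z$,
\begin{equation}\label{eq:j}
|j_S[\Psi]|\le2\big(h_N[\Psi]+\la\|\Psi\|^2\big)^{1/2}\big\||\nabla S|\Psi\big\| .
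\end{equation}
If $S$ is also bounded, it is a multiple of the cosine of a function of the same kind, so it is a bounded multiplier on $\QQ_N$. The coefficient of $z^2$ in $h_N[e^{\ii zS}\Psi]$ then gives the IMS formula
\begin{equation}\label{eq:IMS}
h_N[S\Psi]=\re h_N(S^2\Psi,\Psi)+\av{|\nabla S|^2}.
\end{equation}

\subsection{The constant $\cc$}
For $0<a\le b$, consider the bosonic Fock space over $L^2(\{a<|k|<b\})$, tensored with $L^2(\R^2_y)$. With $\widehat{v_y}=e^{-\ii k\cdot y}/2\pi$, define
\begin{gather*}
\mathsf P(a,b):=-\eta\Delta_y+\dG(k^2)-\an(v_y)-\an^*(v_y),\\
\cc(a,b):=\inf\spec\mathsf P(a,b)-\tfrac1{2\pi}\ln a+2\sigma\ln b .
\end{gather*}
By scaling, the same operator on the shell $Ra<|k|<Rb$ with $v_y$ replaced by $Rv_y$ is unitarily equivalent to $R^2\mathsf P(a,b)$.

\begin{lemma}\label{lem:c}
The limit $\cc$ of $\cc(a,b)$ as $a\to0$ and $b\to\infty$ exists and is finite. Moreover, $\cc(a,b)\ge\cc-Ca$ for all $0<a\le b$.
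\end{lemma}

\begin{proof}
It suffices to prove, for $a'\le a\le b\le b'$, that
\[
\cc(a,b')\le\cc(a,b),\qquad \cc(a,b)\le\cc(a',b)\le\cc(a,b)+Ca,\qquad \inf_{b\ge1}\cc(1,b)>-\infty .
\]
Tensor a trial state for $\mathsf P(a,b)$ with the coherent state of amplitude $e^{-\ii k\cdot y}z(k)$, where $z$ is real, radial and supported in $b<|k|<b'$. This state has mean momentum zero, so the energy changes by
\begin{equation}\label{eq:LLP}
\int\big((1+\eta)k^2z^2-z/\pi\big)\,\ud k .
\end{equation}
For $z=(2\pi(1+\eta)k^2)^{-1}$ this equals $-2\sigma\ln(b'/b)$, which proves the first inequality.

The second follows by completing the square in the modes $a'<|k|<a$. For the third, the IMS formula in $y$ and translation invariance give a trial state for $\mathsf P(a,b)$ supported in $|y|\le a^{-1/2}$, at a cost $Ca$. Tensor it with the coherent state of amplitude $(2\pi k^2)^{-1}$ on $a'<|k|<a$. This adds the expectation of
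\[
\int_{a'<|k|<a}\frac{1-2\cos k\cdot y}{4\pi^2k^2}\,\ud k\le-\frac1{2\pi}\ln\frac a{a'}+Ca^2|y|^2 .
\]

For the last claim, put $\tau=\T+1$, $A=\an(v_y)$ and $G=\tau^{-1}A^*$ in this proof only. Then
\[
\mathsf P(1,b)+1=(1-G)^*\tau(1-G)-A\tau^{-1}A^* .
\]
On the $n$-boson sector, \eqref{eq:rearr} and Lemma \ref{lem:schur} give $A\tau^{-1}A^*\le2\sigma\ln b+C\ln(2+n)$. Inequality \eqref{eq:CS}, with weights $k_i^2$, gives $\|\tau^{1/4}G\|^2\le C\int_{|k|>1}|k|^{-3}\ud k$. Hence
\[
(1-G)^*\tau(1-G)\ge(1-G)^*\tau^{1/2}(1-G)\ge\tfrac12\tau^{1/2}-C .
\]
Since $\tau\ge n$, this dominates $C\ln(2+n)$ up to a constant.
\end{proof}

\section{The energy for large $N$}

In this section we set
\[
L:=\ell^{1/3},\qquad \Lambda^2:=Ne^L,\qquad k_0^2:=Ne^{-L},\qquad \chi:=\mathbf 1_{|k|\le\Lambda},\qquad g:=g_\chi .
\]
A quantity is \emph{negligible} if it is $O(\ell^{-n})$ for every $n$. The error in Lemma \ref{lem:uv} is negligible because $sL=\ell^{1/12}$. By \eqref{eq:eps}, $g$ is of order $1/\ell$ and, with $L_*:=(\sigma+\frac1{4\pi})L$,
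\begin{equation}\label{eq:g}
g^{-1}=\alpha+\theta_1-\cc+\kappa\ln N+\sigma\ln\Lambda^2+o(1)=\alpha+\theta_{k_0^2}-\cc+L_*+o(1).
\end{equation}

A measurable family $B(y)$ of Hermitian one-body forms is \emph{$M$-admissible} if
\[
\pm B(y)\le M\av k,\qquad \pm\big(B(y)-B(0)\big)\le M|y|^{1/4}\av k^2 .
\]
By Kato's inequality, $\nu|x-y|^{-1}$ is an example. For such a family and $r\in L^2(\R^2)$, let
\begin{align*}
h_N^{B,r}[\Psi]&:=h_N[\Psi]+\av{\dG(B(y))}+2\re\av{\xi,\an(r)\Psi},\\
e(B,r)&:=\inf\big\{\E_0(w)+\av{w,B(0)w}+2\re\overline{q_w}\av{r,w}:w\in\D,\ \|w\|=1\big\}.
\end{align*}
By \eqref{eq:coer}, $e(B,r)$ is bounded in terms of $M$, $\alpha$ and $\|r\|$.

\begin{proposition}\label{prop:low}
Let $B$ be $M$-admissible, $\|r\|\le M$ and $|\alpha|\le M$. For all unit vectors $\Psi\in\QQ_N$ the following hold, with errors depending only on $M$ and $\eta$.
\begin{itemize}
\item[(i)] $h_N^{B,r}[\Psi]+\frac14\av{U_N}\ge Ne(B,r)-o(N)$.
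\item[(ii)] If $B$ does not depend on $y$, then $h_N^{B,r}[\Psi]\ge N\inf_ze(B_z,r_z)-o(N)$, where $B_z$ and $r_z$ are the translates by $z\in\R^2$.
\end{itemize}
In particular, $h_N^{B,r}\ge-CN$ for every $M$-admissible $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: insertion of the cutoff.}
Let $V$ be $\dG(B(y))$, plus $U_N/4$ in case (i). Since $\dG(\av k)\le\sqrt{N\tau}$, we have $\pm V\le C\sqrt{N\la}\,(\tau/\la)^{1/2}$. Removing a boson decreases $\tau$, so $\|\Omega\an(r)\Psi\|\le M\sqrt N\|\Omega\Psi\|$.

On $\HH_N\oplus\HH_{N-1}$ put $I_\chi(\varphi,\xi):=\tau^{-1/2}\varphi+G_\chi\xi$. With $\Psi=I_\chi(\varphi,\xi)$, the form
\begin{equation}\label{eq:pert}
h_\chi[\Psi,\xi]+\av V+2\re\av{\xi,\an(r)\Psi}+\la\|\Psi\|^2
\end{equation}
is that of $(1\oplus\Phi_\chi)+W_\chi$, where $W_\chi$ represents the two middle terms. Let $\Omega'=1\oplus\Omega$, $W'_\chi=\Omega'W_\chi\Omega'$ and $S_\chi=1\oplus\Omega^{-1}\Phi_\chi^{-1}\Omega^{-1}$. Lemma \ref{lem:uv} gives $\|S_\chi\|\le1$ and $\|W_\chi'\|\le C\ell\sqrt{N/\la}\le\frac12$. If $E_\chi+\la$ is the infimum of \eqref{eq:pert} over $\|\Psi\|=1$, then
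\[
(E_\chi+\la)^{-1}=\big\|I_\chi\Omega'\,(1+S_\chi W_\chi')^{-1}S_\chi\,(I_\chi\Omega')^*\big\| .
\]
The same formula holds for $\chi\equiv1$. By Lemma \ref{lem:uv}, the two right-hand sides differ by $\la^{-1}$ times a negligible quantity. A lower bound of order $N$ for $E_\chi$ therefore holds for $\chi\equiv1$ too, up to $o(N)$. Minimizing over $\xi$, we are reduced to the operator
\[
\mathsf H:=\T+V-g\,\an^*(v_y-r)\an(v_y-r),\qquad v_y:=v_\chi(\cdot-y).
\]

\emph{Step 2: localization of the nucleus.}
By the IMS formula we confine $y$ to discs of radius $e^{L/4}/\sqrt N$, at a cost $CNe^{-L/2}$. Steps 3--5 prove the following claim: if $B$ is independent of $y$ and there is no trap, then $\mathsf H\ge Ne(B,r)-o(N)$ on the disc centred at the origin. By translation this gives (ii).

It also gives (i). If the centre $z$ of a disc satisfies $|z|>2N^{-1/4}$, then $U_N\ge N\ell/2$ on it, while the rest of $\mathsf H$ is at least $-CN$ because $B(y)\ge-M\av k$. Otherwise, we replace $B(y)$ by $B(0)$ with an error $CN^{-1/16}\dG(\av k^2)$, which is smaller than the one admitted in \eqref{eq:Y} below. Moreover, $e(B_z,r_z)=e(B,r)+o(1)$ for these $z$, by \eqref{eq:coer} and the embedding $\D\subset H^{3/4}$. To prove the claim we subtract a constant from $B$, so that $e(B,r)<0$.

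\emph{Step 3: separation of scales.}
Let $\Pi=\mathbf 1_{|k|\le k_0}$, $\K=\dG(\av k^2)$ and $\K_2=\dG(k^2\Pi^\perp)$. Write $v_y-r=v_1+v_2+v_3$ with
\[
v_1=\Pi(v_0-r),\qquad v_2=\Pi^\perp v_y,\qquad v_3=\Pi(v_y-v_0)-\Pi^\perp r,
\]
and set $A_j=\an(v_j)$. From $\an^*(v)\an(v)\le\|\av k^{-1}v\|^2\K$ and $k_0|y|\le e^{-L/4}$ we get
\[
A_1^*A_1\le C\ell\,\K,\qquad A_2^*A_2\le CL\,\K_2,\qquad A_3^*A_3\le Ce^{-L/2}\K .
\]
Also $\pm(B-\Pi B\Pi)\le Ck_0^{-1/2}\av k^2$. Hence $\mathsf H\ge\mathsf Y$, where
\begin{equation}\label{eq:Y}
\mathsf Y:=\T+\dG(\Pi B\Pi)-gA_1^*A_1-g(A_1^*A_2+A_2^*A_1)-C\ell^{-3}\K-CL\ell^{-1}\K_2 .
\end{equation}

\emph{Step 4: freezing the charge.}
Let $\pi_1$ be the projection onto $v_1$ and $n_1=\dG(\pi_1)$. The norm $\|v_1\|$ is of order $k_0$, so $\|\av k\pi_1\av k^{-1}\|\le C\sqrt\ell$. The operator $\mathsf Y+\eta\Delta_y$ is the second quantization of a form bounded by $C\av k^2$. It therefore changes $n_1$ by at most one, and the part $\mathsf Y'$ which does change $n_1$ satisfies $\pm\mathsf Y'\le C\ell\K$. With $m=\lceil\ell^4\rceil$ and $P_j=\mathbf 1(j\le n_1<j+m)$, we have the identity
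\[
\mathsf Y=\frac1m\sum_{j\in\mathbb Z}P_j\Big(\mathsf Y+\frac{\mathsf Y'}{m-1}\Big)P_j .
\]
After enlarging $C$ in \eqref{eq:Y}, it thus suffices to bound $\av{\mathsf Y}$ for a unit vector $\Psi=P_j\Psi$.

Define $t$ by $Nt=g^2\|A_1\Psi\|^2$. Write $A_1=\|v_1\|\,\mathsf S\sqrt{n_1}$, where $\mathsf S$ is the shift that lowers $n_1$. Then $\|gA_1\Psi-\sqrt{Nt}\,\mathsf S\Psi\|\le g\|v_1\|\sqrt m\le C\ell k_0$. We can therefore replace $gA_1$ by $\sqrt{Nt}\,\mathsf S$ in the mixed term of \eqref{eq:Y}, with an error $\ell^{-1}\|A_2\Psi\|^2+C\ell^3k_0^2$. The terms involving the nucleus and the modes $|k|>k_0$ become
\begin{equation}\label{eq:high}
-\eta\Delta_y+(1-\delta)\K_2-\sqrt{Nt}\,(\mathsf S^*A_2+A_2^*\mathsf S),\qquad \delta=CL/\ell .
\end{equation}
Regard $\Psi$ as a vector in Fock space, and embed the factor $\ell^2(\mathbb N_0)$ of the mode $v_1$ in $\ell^2(\mathbb Z)$. The expectation of \eqref{eq:high} does not change if $\mathsf S$ is replaced by the bilateral shift. This shift is unitary and commutes with the other operators in \eqref{eq:high}, so it acts as a phase, which can be absorbed in $A_2$.

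For $\delta=0$ the bottom of the spectrum is then that of $Nt\,\mathsf P(k_0/\sqrt{Nt},\Lambda/\sqrt{Nt})$. By Lemma \ref{lem:c} it is at least
\[
N\big[(\cc-L_*)t+\nn(t)-Ce^{-L/2}\sqrt t\,\big].
\]
For our $\delta$, we factor out $1-\delta$ and use this bound with $t/(1-\delta)^2$ in place of $t$. Since $\delta L\to0$, we obtain, with $\gamma=\Pi\gamma_\Psi\Pi$ and $t=g^2\av{v_1,\gamma v_1}$,
\begin{equation}\label{eq:gamma}
\frac{\av{\mathsf Y}}N\ge\Tr\big[\big((1-C\ell^{-3})k^2+B\big)\gamma\big]+\big(\cc-L_*-g^{-1}-o(1)\big)t+\frac{\nn(t)}{1-\delta}-o(1).
\end{equation}

\emph{Step 5: conclusion.}
The right-hand side of \eqref{eq:gamma} is concave in $\gamma$. We may thus assume that $\gamma=\kb ww$, with $w=\Pi w$ and $\|w\|\le1$. Put $q=g(w(0)-\av{r,w})$, so that $t=|q|^2$, and let $\tilde w=w+q\G^{>k_0}$. By \eqref{eq:tail} and \eqref{eq:g},
\[
Q_0(\tilde w)+2\re\overline q\av{r,w}=\|\nabla w\|^2+\big(\cc-L_*-g^{-1}+o(1)\big)t .
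\]
In particular $\|\nabla w\|^2\le C\ell(1+\|\tilde w\|_\D^2)$. Furthermore, $\|\tilde w-w\|_{H^{1/2}}^2\le Ct/k_0$ and $\|\tilde w-w\|^2\le Ct/k_0^2\le Cg^2$. So $\|\tilde w\|\le1+o(1)$, and the right-hand side of \eqref{eq:gamma} is at least
\[
\E_0(\tilde w)+\av{\tilde w,B\tilde w}+2\re\overline q\av{r,\tilde w}-o(1)\big(1+\|\tilde w\|_\D^2\big).
\]
By \eqref{eq:coer}, this is at least the infimum of the same functional over the unit ball of $L^2$, minus $o(1)$. By concavity along rays and $e(B,r)<0$, that infimum is $e(B,r)$.
\end{proof}

The matching upper bound is the existence of well-prepared states.

\begin{proof}[Proof of Proposition \ref{prop:data}(i)]
By density in $\X$ and a diagonal argument, it suffices to treat $u_0=\phi+q\G_1$ with $\widehat\phi\in C_c^\infty$ and $q>0$. We may also allow an error $C\sqrt\delta$ in the energy per particle, with $\delta>0$ arbitrary and fixed. Put $R=q\sqrt N$.

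Choose $a\le\delta$ and $b\ge1/\delta$ with $\cc(a,b)\le\cc+\delta$. As in Lemma \ref{lem:c}, there is a unit vector supported in $|y|\le2a^{-1/2}$ with energy at most $\inf\spec\mathsf P(a,b)+C\delta$. By density, we take it with finitely many bosons, smooth, and compactly supported in the open shell. Tensor it with the coherent state of \eqref{eq:LLP} for $b'=\Lambda/R$, with the optimal $z$ smoothly cut off in layers of width one at both edges. Rescale momenta by $R$. We obtain a unit vector $\Theta=(\Theta_n)_{n\ge0}$ in the modes $aR<|k|<\Lambda$ such that
\begin{equation}\label{eq:Theta}
\av{\Theta,\big(\T-R(A_\chi+A_\chi^*)\big)\Theta}\le R^2\big(\cc+\tfrac1{2\pi}\ln a-2\sigma\ln(\Lambda/R)+C\delta\big).
\end{equation}
In this state $\av\T=O(N\ell)$ and $\av{X^2}=O(1/N)$, and the number of bosons has Poisson tails uniformly in $N$. The components with $n\ge N$ will therefore contribute less than any power of $1/N$.

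Next multiply $\widehat{u_0}$ by a smooth function of $k/(aR)$, equal to $1$ for $|k|\le(1-\delta)aR$ and to $0$ for $|k|\ge aR$, and normalize. The resulting $w_N$ satisfy $w_N\to u_0$ in $H^{1/2}$, $xw_N\to xu_0$ in $L^2$ and $\|\nabla w_N\|^2+|w_N(0)|\le C\ell$. On the support of $\Theta$,
\[
|w_N(y)-w_N(0)|+\|w_N+q\G^{>aR}-u_0\|_{H^1}\le C\sqrt\delta+o(1).
\]
Factorize Fock space into the modes below and above $aR$, and define
\[
\Psi'=\sum_{n\le N}w_N^{\otimes(N-n)}\otimes\Theta_n,\qquad \xi=R\sum_{n\le N-1}w_N^{\otimes(N-1-n)}\otimes\Theta_n .
\]
The low modes of $A_\chi$ act on the $n$-th term by the factor $\sqrt{N-n}\,w_N(y)$. By \eqref{eq:aux}, \eqref{eq:Theta} and \eqref{eq:g},
\[
N^{-1}h_\chi[\Psi',\xi]\le\|\nabla w_N\|^2-2q\re w_N(0)+(\alpha+\theta_{a^2R^2})q^2+\nn(q^2)+C\sqrt\delta+o(1).
\]
By \eqref{eq:tail}, the right-hand side is at most $\E_0(u_0)+C\sqrt\delta+o(1)$. In the state $\Psi'$ we also have $\av{U_N}=o(N)$, $\av\K=O(N\ell)$ and $\av{X^2}=N\|xu_0\|^2+o(N)$. The operator $\av k^{1/2}(\gamma_{\Psi'}-\kb{u_0}{u_0})\av k^{1/2}$ tends to $0$ in trace norm. By admissibility, the Coulomb energy per particle converges to that of $u_0$.

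To remove the cutoff, let $\Psi=\Psi'+(G-G_\chi)\xi\in\QQ_N$. Since $\|\Omega\xi\|^2=O(N)$, Lemma \ref{lem:uv} shows that $\|(\tau/\la)^{1/4}(\Psi-\Psi')\|$ is negligible and that $h_N[\Psi]=h_\chi[\Psi',\xi]+o(N)$. The expectations of the Coulomb term, of $U_N$ and of $\min\{X^2,2N\ell\}$ change by $o(N)$.

Finally, let $S$ be a fixed smooth function of $X^2/(N\ell)$, equal to $0$ on $[0,1]$ and to $\pi/2$ on $[2,\infty)$. Then $\|\sin S\,\Psi\|^2\le C/\ell$. By \eqref{eq:IMS} and $H_N\ge-CN$, we have $H_N[\cos S\,\Psi]\le H_N[\Psi]+o(N)$. After normalization, $\cos S\,\Psi$ has all the required properties.
\end{proof}

\section{Dynamics: proof of Theorem \ref{thm:dyn}}

Let $\QQ_N'=\{\Psi\in\QQ_N:\av{X^2}<\infty\}$ with its natural norm, and let $S_R=X^2/(1+X^2/R)$. By \eqref{eq:j}, $D_N[\Psi]:=\frac14\lim_{R\to\infty}j_{S_R}[\Psi]$ defines a bounded form on $\QQ_N'$. For compactly supported $\Psi$ it is the expectation of $D_N$. Such $\Psi$ are dense in $\QQ'_N$, since smooth spatial truncations of a vector stay bounded by Lemma \ref{lem:cov}(a) and hence converge weakly. By truncation and lower semicontinuity, applied to $S$ and to $-S$, Lemma \ref{lem:cov}(a) extends on $\QQ_N'$ to multiples $S$ of $X^2$. The same remarks apply to $D$ on $\X$.

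\begin{lemma}\label{lem:heis}
The group $e^{-\ii tH_N}$ preserves $\QQ_N'$. Let $\zeta_0\in C_c^\infty(\R^2)$ be real and let $F$ be as in Lemma \ref{lem:cov}(b). Along every orbit in $\QQ_N'$,
\begin{gather*}
\tfrac{\ud}{\ud t}\av{X^2}=4D_N[\Psi],\qquad \tfrac{\ud}{\ud t}\av{\dG(\zeta_0)}=\av{\dG(\ii[k^2,\zeta_0])},\\
\tfrac{\ud}{\ud t}D_N[\Psi]=2h_N[\Psi]+2\sigma\|\xi\|^2+\av{\dG(\nu|x-y|^{-1})}-\av{y\cdot\nabla U_N},\\
\tfrac{\ud}{\ud t}\av{\dG(F)}=\av{\dG(\ii[k^2+\nu|x-y|^{-1},F])}+2\re\av{\xi,\an(\ii F\delta_y)\Psi}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $Y$ be one of $S_R$, $\dG(\zeta_0)$, $D_N$, $\dG(F)$, and let $\U_z=e^{\ii zY}$. By Lemma \ref{lem:cov},
\[
H_N[\U_z\Psi]=H_N[\Psi]+z\,\mathfrak k[\Psi]+o(z)
\]
uniformly on bounded sets of $\QQ_N$. Here $\mathfrak k$ is $j_{S_R}$ or the corresponding right-hand side above, and it is a bounded form on $\QQ_N$. Along an orbit in $\QQ_N$,
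\[
\tfrac{\ud}{\ud t}\av{\Psi,\U_z\Psi}=\ii H_N(\Psi,\U_z\Psi)-\ii H_N(\U_z^*\Psi,\Psi)=\ii z\,\mathfrak k(\U_z^*\Psi,\Psi)+o(z).
\]
Integrate in time, divide by $\ii z$, and let $z\to0$, noting that $\U_z^*\Psi\rightharpoonup\Psi$ in $\QQ_N$. This proves $\frac\ud{\ud t}\av Y=\mathfrak k[\Psi]$ for the three bounded operators. Since $|\nabla S_R|^2\le4S_R$, \eqref{eq:j} bounds $\av{S_R}$ locally in time and uniformly in $R$. Letting $R\to\infty$ gives the statements on $X^2$. Finally, $\av{\Psi,\U_z\Psi}=\|\Psi\|^2+\ii\int_0^zD_N(\Psi,\U_{z'}\Psi)\,\ud z'$ for $Y=D_N$. This holds for compactly supported $\Psi\in H^{1/2}$, and on $\QQ_N'$ by density. So the argument also applies to $D_N$.
\end{proof}

The quantities we need are linear combinations of a few many-body forms. To each we assign a \emph{symbol}, a function on the unit vectors $w\in\X$, by linearity and the rules
\begin{gather*}
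h_N\mapsto\E_0(w),\quad \|\xi\|^2\mapsto|q_w|^2,\quad D_N\mapsto\av{w,Dw},\quad \av{X^2}\mapsto\|xw\|^2,\\
\av{\dG(B(y))}\mapsto\av{w,B(0)w},\quad \av{\xi,\an(r(y))\Psi}\mapsto\overline{q_w}\av{r(0),w},\quad \av{U_N},\av{y\cdot\nabla U_N}\mapsto0 .
\end{gather*}

\begin{lemma}\label{lem:symbol}
Let $a,c\in\R$ and $K>c^2/4$. Assume that $e^{\ii c|x|^2/4}B(y)e^{-\ii c|x|^2/4}$ is $M$-admissible, and that $r:\R^2\to L^2$ is bounded and continuous. If the form
\[
\mathfrak g_N=h_N+a\|\xi\|^2+cD_N+K\av{X^2}+\av{\dG(B(y))}+2\re\av{\xi,\an(r(y))\Psi}+\tfrac12\av{U_N}
\]
has a nonnegative symbol, then $\mathfrak g_N\ge-o(N)$ on the unit vectors of $\QQ_N'$. Moreover, $\mathfrak g_N\ge-CN$ for $N\ge N_0$, where $C$ and $N_0$ depend only on bounds for $a$, $M$ and $r$.
\end{lemma}

\begin{proof}
Conjugation by $e^{\ii cX^2/4}$ removes $cD_N$, replaces $K$ by $K-c^2/4$, conjugates $B$, and multiplies $r(y)$ by $e^{\ii c(|x|^2-|y|^2)/4}$. The symbol transforms in the same way. We may therefore assume that $c=0$ and $K>0$. The bound $-CN$ follows from Proposition \ref{prop:low} and $2|\av{\xi,\an(r(y))\Psi}|\le\|\xi\|^2+CN$.

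Recall that $U_N\ge N\ell/2$ for $|y|\ge N^{-1/4}$. For fixed $\delta>0$,
\[
2|\av{\xi,\an(r(y)-r(0))\Psi}|\le\delta\|\xi\|^2+\delta^{-1}N\av{\|r(y)-r(0)\|^2}\le\delta\|\xi\|^2+\tfrac14\av{U_N}+o(N).
\]
Also $X^2\ge\dG(\min\{|x|^2,1/\delta\})$. By Proposition \ref{prop:low}(i), $\liminf N^{-1}\inf\mathfrak g_N$ is at least the infimum of the symbol with $a-\delta$ in place of $a$ and with the truncated weight. As $\delta\to0$, almost minimizers are bounded in $\D$ and tight in $L^2$. A subsequence converges weakly in $\D$ and strongly in $H^{1/2}$ to a unit vector of $\X$. Lower semicontinuity concludes the proof.
\end{proof}

We now construct a relative energy. Let $u$ be a regular solution. By \eqref{eq:weak},
\[
(1-\Delta)\phi_1=\ii\partial_tu+u-\nu u/|x|,
\]
so $x_j\phi_1\in H^2$. As $x\cdot\nabla\G_1\in H^1$, it follows that $Du\in\X$, with charge $-\ii q$.

Let $\vartheta$ be smooth, radial and nondecreasing, equal to $0$ near the origin and to $1$ for $|x|\ge1$. Fix $\rho_0\le1$ such that $\av{u,\vartheta(\cdot/\rho_0)u}\ge\frac12$ on $[0,T]$, and let $\tilde u$ be the multiple of $\vartheta(\cdot/\rho_0)u$ with $\av{\tilde u,u}=1$. Given smooth real functions $c(t),\omega(t)$ and constants $\rho\le\rho_0$ and $K>0$, put
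\begin{gather*}
f:=\ii\partial_tu+cDu+\omega u,\qquad \zeta:=(1+|x|^2)\vartheta(x/\rho),\\
F:=\av{u,f}\kb{\tilde u}{\tilde u}-\kb f{\tilde u}-\kb{\tilde u}f-K\frac{\kb{\zeta u}{\zeta u}}{\av{u,\zeta u}},\qquad \BB:=cD+\omega+K\zeta+F .
\end{gather*}
The number $\av{u,f}$ is real, so $F=F^*$ and $\BB u=-\ii\partial_tu$. Hence $u(t)$ lies in the kernel of the Hermitian form $\mathcal L_t:=Q^t+\BB$ on $\X$. For a unit vector $w\in\X$ let
\[
\mathcal R_t(w):=\E_\nu(w)+\av{w,\BB w}-\kappa|q|^2=\mathcal L_t(w)+\mathfrak b_t(w),
\]
where $\mathfrak b_t(w):=\nn(|q_w|^2)-\nn(|q|^2)-\nn'(|q|^2)(|q_w|^2-|q|^2)$. We write $w^\perp=w-\av{u,w}u$.

\begin{lemma}\label{lem:rel}
If $\rho$ is small and then $K$ is large, we have on $[0,T]$
\[
|\mathfrak b_t(w)|\le C\|w^\perp\|_\X^2,\qquad \mathcal R_t(w)\ge C^{-1}\|w^\perp\|_\X^2 .
\]
\end{lemma}

\begin{proof}
Let $v=w^\perp$. Then $\big||q_w|-|q|\big|\le|q_v|+|q|\|v\|^2$, and $|q|$ is bounded above and away from zero. Use Taylor's formula for bounded $|q_v|$ and the growth of $\nn$ for large $|q_v|$. For every $\delta>0$ this gives
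\[
|\mathfrak b_t(w)|\le(1+\delta)\kappa|q_v|^2\ln_+|q_v|^2+C_\delta\big(|q_v|^2+\|v\|^2\big).
\]
By \eqref{eq:coer}, the right-hand side is at most $(1+\delta)4\pi\kappa\|v\|_\D^2$ plus terms of lower order. This proves the first bound. Now $4\pi\kappa<1$, $\mathcal L_t(w)=\mathcal L_t(v)$ and $|\av{v,Dv}|\le C\|v\|_\D\|xv\|$. Therefore
\[
\mathcal R_t(w)\ge C_1^{-1}\|v\|_\D^2-C_1\|\av xv\|^2+KP,\qquad P:=\min_{z\in\C}\int\zeta|v-zu|^2,
\]
with $C_1$ independent of $\rho$ and $K$.

Let $v'=v-zu$ attain this minimum. Since $v\perp u$, we have $|z|\le\|v'\|$. By H\"older's inequality on $\{|x|<\rho\}$ and the embedding $\D\subset L^4$,
\[
\|\av xv'\|^2\le P+C\rho\|v'\|_\D^2\le P+C\rho\big(\|v\|_\D^2+\|v'\|^2\big).
\]
For small $\rho$ it follows that $\|\av xv\|^2\le C\|\av xv'\|^2\le C(P+\rho\|v\|_\D^2)$. This gives the second bound.
\end{proof}

We always take $K>\max c^2/4$. Write $\zeta=|x|^2+1+\zeta_0$ with $\zeta_0\in C_c^\infty$, and define
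\[
\mathfrak r_{N,t}[\Psi]:=H_N[\Psi]+cD_N[\Psi]+K\av{X^2}+\av{\dG(K+K\zeta_0+F+\omega-\kappa|q|^2)}.
\]
Its symbol is $\mathcal R_t$. By Lemmas \ref{lem:symbol} and \ref{lem:rel}, for each fixed $t$ and all unit $\Psi\in\QQ_N'$,
\begin{equation}\label{eq:control}
N^{-1}\mathfrak r_{N,t}[\Psi]\ge C^{-1}\big(1-\av{u(t),\gamma_\Psi u(t)}\big)-o(1).
\end{equation}

\begin{lemma}\label{lem:init}
If $\Psi_N$ is well prepared for $u_0=u(0)$, then $N^{-1}\mathfrak r_{N,0}[\Psi_N]\to0$.
\end{lemma}

\begin{proof}
Let $d_N=N^{-1}D_N[\Psi_N]-\av{u_0,Du_0}$. As $\mathcal R_0(u_0)=0$, the assumption and \eqref{eq:control} give
\[
-o(1)\le N^{-1}\mathfrak r_{N,0}[\Psi_N]\le c(0)d_N+o(1).
\]
This holds for every choice of the function $c$. The choices $c\equiv\pm1$ show that $d_N\to0$, and the claim follows.
\end{proof}

From now on we choose
\[
c+\ii\omega=\dot q/q .
\]
Then $f$ has charge $\ii\dot q-\ii cq+\omega q=0$, so $f\in H^1$. This cancellation is the reason for including $D$ in $\BB$. Away from the origin we have $\Delta u=\nu u/|x|-\ii\partial_tu$ and $\Delta(x\cdot\nabla u)=(x\cdot\nabla+2)\Delta u$. These identities show that $\Delta f$ agrees there with a function in $L^{4/3}$. A point has zero $H^1$ capacity, so $\Delta f\in L^{4/3}(\R^2)\subset H^{-1/2}$. Thus $f\in H^{3/2}$, and the same argument applies to its time derivatives. Lemma \ref{lem:heis} now applies to $F$. Along the flow we get $\frac\ud{\ud t}\mathfrak r_{N,t}[\Psi]=\mathfrak s_{N,t}[\Psi]$, where
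\begin{align*}
\mathfrak s_{N,t}:={}&2c\,h_N+2c\sigma\|\xi\|^2+(\dot c+4K)D_N-c\av{y\cdot\nabla U_N}+2\re\av{\xi,\an(\ii F\delta_y)\Psi}\\
&+\Big\langle\dG\Big(\frac{c\nu}{|x-y|}+\ii K[k^2,\zeta_0]+\ii\Big[k^2+\frac\nu{|x-y|},F\Big]+\dot F+\dot\omega-2c\kappa|q|^2\Big)\Big\rangle .
\end{align*}

\begin{lemma}\label{lem:der}
The symbol $\mathcal S_t$ of $\mathfrak s_{N,t}$ satisfies $|\mathcal S_t(w)|\le C\|w^\perp\|_\X^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
For $Y\in\{D,\zeta,F\}$ let $\mathfrak k_Y(w)=\frac\ud{\ud z}Q^t(e^{\ii zY}w)|_{z=0}$, and put $\mathfrak k=c\,\mathfrak k_D+K\mathfrak k_\zeta+\mathfrak k_F$. These forms are bounded on $\X$ and are given by the one-body version of Lemma \ref{lem:cov}. In particular, with $Q_0^t(w)=Q_0(w)+\nn'(|q|^2)|q_w|^2$,
\[
\mathfrak k_D(w)=2Q_0^t(w)+\tfrac1{2\pi}|q_w|^2+\av{w,\nu|x|^{-1}w}.
\]
We have $\E_0(w)=Q_0^t(w)+\mathfrak b_t(w)+\kappa|q|^2$, $2\sigma=\frac1{2\pi}-2\kappa$ and $\partial_tQ^t(w)=-2\kappa c|q_w|^2$. Substituting these three identities gives
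\[
\mathcal S_t(w)=(\dot{\mathcal L}_t+\mathfrak k)(w)+2c\,\mathfrak b_t(w).
\]
By Lemma \ref{lem:rel}, it remains to show that $u$ is in the kernel of the bounded Hermitian form $\dot{\mathcal L}_t+\mathfrak k$. Let $w\in\mathcal S(\R^2)+\C\G_1$, a dense subspace of $\X$. Each $Y$ maps $w$ and $u$ into $\X$. By $\BB u=-\ii\partial_tu$ and \eqref{eq:weak},
\[
\mathfrak k(w,u)=\ii Q^t(w,\BB u)-\ii Q^t(\BB w,u)=Q^t(w,\partial_tu)+\av{\BB w,\partial_tu}=\mathcal L_t(w,\partial_tu).
\]
Differentiating $\mathcal L_t(w,u(t))=0$ shows that the last expression is $-\dot{\mathcal L}_t(w,u)$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
For a large constant $C_0$ consider $(C_0\mathfrak r_{N,t}-\mathfrak s_{N,t})/(C_0-2c)$. By Lemmas \ref{lem:rel} and \ref{lem:der}, its symbol is nonnegative. We check the other assumptions of Lemma \ref{lem:symbol}, uniformly in $t$.

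The coefficient of $h_N$ is one. Those of $D_N$ and $X^2$ tend to $c$ and $K$ as $C_0\to\infty$, and $K>c^2/4$. Since $0\le y\cdot\nabla U_N\le2U_N$, the trap terms are at least $U_N/2$. The map $y\mapsto F\delta_y$ is bounded and continuous, because the range of $F$ lies in $H^{3/2}$.

The one-body part consists of a Coulomb potential, bounded operators, a first order operator with smooth compactly supported coefficients, and finitely many terms $\kb{f_1}{f_2}+\kb{f_2}{f_1}$. In these terms $f_2\in L^2$, and $f_1$ is $\Delta\psi$ or $\psi/|x-y|$ with $\psi$ in the range of $F$. Thus $f_1$ is bounded in $L^{4/3}\subset H^{-1/2}$. Its dependence on $y$ is controlled by
\[
\big\||x-y|^{-1}-|x|^{-1}\big\|_{4/3}=C|y|^{1/2}.
\]
All these properties survive conjugation by a quadratic phase, which gives admissibility.

Let $\beta_N(t)=N^{-1}\mathfrak r_{N,t}[e^{-\ii tH_N}\Psi_N]$. By Lemma \ref{lem:symbol}, the functions $(\beta_N'-C_0\beta_N)_+$ are uniformly bounded and tend to zero pointwise. Dominated convergence, Gr\"onwall's lemma and Lemma \ref{lem:init} give $\limsup_N\beta_N(t)\le0$. By \eqref{eq:control}, the expectation of the density matrix in $u(t)$ tends to one. Since the limit is a rank-one projection, this is equivalent to convergence in trace norm.
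\end{proof}

\section{Ground states: proof of Theorem \ref{thm:gs}}

Throughout this section the assumptions of Theorem \ref{thm:gs} hold. We begin with the limiting problem, for which we follow the scheme of \cite{ABCT,BG}.

\begin{lemma}\label{lem:limit}
The number $e_\mu$ is finite. Every minimizing sequence has a subsequence converging in $L^2$ to a minimizer, and every minimizer has $q\ne0$.
\end{lemma}

\begin{proof}
Let $p=4$ and $\|u\|\le1$. Decompose $u$ with $\la=A(1+|q|^2)$, where $A$ is large. Then $\|q\G_\la\|^2\le C/A$ and $\|q\G_\la\|_4^4\le C|q|^2$. Since $\mu<\mu_*$, there is $\delta>0$ such that
\[
J(|u|^2)\le(1-\delta)\|\nabla\phi_\la\|^2+C|q|^2,\qquad Q_0(u)\ge\|\nabla\phi_\la\|^2+\frac{|q|^2}{4\pi}\ln(1+|q|^2)-C(1+|q|^2).
\]
As $4\pi\kappa<1$, it follows that $\F(u)\ge C^{-1}\|u\|_\D^2-C$. For $p<4$ the same bound follows from $\|u\|_p^p\le\delta\|u\|_4^4+C_\delta$.

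Suppose that a minimizer $u$ lies in $H^1$. We may take $u\ge0$. Since $\nn(|q|^2)=o(|q|)$, there is $\omega\in\R$ such that $Q_\nu(w,u)+\omega\av{w,u}=\mu^{p/2-1}\av{w,u^{p-1}}$ for all $w\in\D$. For $w=\G_\la$ with $\la>\max\{\omega,0\}$, the left-hand side is
\[
(\omega-\la)\av{\G_\la,u}+\nu\av{\G_\la,u/|x|}<0,
\]
while the right-hand side is positive. Hence $q\ne0$.

Let $\F^\infty(\phi)=\|\nabla\phi\|^2-J(|\phi|^2)$, with infimum $e^\infty$ over the unit vectors in $H^1$. We claim that $e_\mu<e^\infty$. For $p=4$ we have $e^\infty=0$, while $e_\mu<0$ by \eqref{eq:scal} with small $R$. For $p<4$, $e^\infty$ is attained by the usual soliton \cite{CL}. By the previous paragraph, the soliton does not minimize $\F$ even for $\nu=0$. This proves the claim.

Let $u_n=\phi_n+q_n\G_1$ be a minimizing sequence which converges weakly in $\D$ to $u=\phi+q\G_1$, and let $m=\|u\|^2$. The Coulomb term is weakly continuous. By the Brezis--Lieb lemma and concavity along rays,
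\[
e_\mu=\F(u)+\lim_n\F^\infty(\phi_n-\phi)\ge me_\mu+(1-m)e^\infty .
\]
Hence $m=1$, $u_n\to u$ in $L^2$, and $u$ is a minimizer.
\end{proof}

Let $p_*=p/(p-2)\ge2$. For $0\le W\in L^{p_*}$ put $J^*(W):=\sup_{\rho\ge0}\big(\int W\rho-J(\rho)\big)$, which is a positive multiple of $\|W\|_{p_*}^{p_*}$. We linearize the self-attraction by sampling a few positions, a variant of an idea of L\'evy-Leblond \cite{Le}.

\begin{lemma}\label{lem:mf}
For every self-adjoint Hilbert--Schmidt operator $B$,
\[
\liminf_{N\to\infty}N^{-1}\inf\spec\big(H_N^\mu+\dG(B)\big)\ge e_\mu(B):=\inf_{\|u\|=1}\big(\F(u)+\av{u,Bu}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.}
Fix $\beta<\beta'<1/6$, $n=\lceil N^{2\beta'}\rceil$ and $\epsilon=N^{-2\beta'}$. Let $\mathfrak p_X$ be the average of the Gaussian densities of variance $\epsilon^2$ centred at $x_1,\dots,x_N$. For $Z\in\R^{2n}$ put
\[
S_Z=\prod_{j=1}^n\mathfrak p_X(z_j)^{1/2},\qquad \rho_Z=\frac1n\sum_j\varrho_N(\cdot-z_j).
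\]
Then $\int S_Z^2\,\ud Z=1$. Mixed terms integrate to zero, so
\[
\int|\nabla S_Z|^2\,\ud Z=n\sum_i\int|\nabla_{x_i}\sqrt{\mathfrak p_X}|^2\,\ud z\le Cn\epsilon^{-2}=o(N).
\]
If $X$ and $X'$ differ in one position, then $\int\sqrt{\mathfrak p_X\mathfrak p_{X'}}\ge1-1/N$. Therefore $0\le1-\int S_Z(X)S_Z(X')\,\ud Z\le n/N$, and localizing $\dG(B)$ costs at most $n\|B\|_{HS}$. By \eqref{eq:IMS}, for unit vectors in the operator domain of $h_N$, which is a form core,
\[
(H_N+\dG(B))[\Psi]\ge\int(H_N+\dG(B))[S_Z\Psi]\,\ud Z-o(N).
\]
Under the probability measure $S_Z^2\,\ud Z$, the mean of $\|\rho_Z-\rho_X\|^2$ is at most $C(N^{2\beta}/n+\epsilon^2N^{4\beta})=o(1)$. By interpolation with $L^1$, the mean of $\|\rho_Z-\rho_X\|_{p/2}^{p/2}$ is also $o(1)$, uniformly in $X$. With $W_Z=J'(\rho_Z)$ we have
\[
-J(\rho_X)\ge-\int W_Z\rho_X+J^*(W_Z)-C\|\rho_Z-\rho_X\|_{p/2}^{p/2},\qquad J^*(W_Z)\ge J^*(\varrho_N*W_Z).
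\]
It therefore suffices to show, for every sequence $0\le W_N\in L^{p_*}$, that
\begin{equation}\label{eq:W}
\liminf_{N\to\infty}\Big(N^{-1}\inf\spec\big(H_N+\dG(B-W_N)\big)+J^*(W_N)\Big)\ge e_\mu(B).
\end{equation}

\emph{Step 2: proof of \eqref{eq:W}.}
Since $H^{1/2}\subset L^p$, we have $W\le C\|W\|_{p_*}\av k$. If $\|W_N\|_{p_*}$ is bounded, then \eqref{eq:W} follows from Proposition \ref{prop:low}(i) and the definition of $J^*$.

Passing to a subsequence, we may thus assume that $\|W_N\|_{p_*}\to\infty$. Write $W_N=R^2\widetilde W(R\,\cdot)$ with $\|\widetilde W\|_{p_*}=1$ and $R\to\infty$. Drop the trap and dilate by $R$. By Lemma \ref{lem:cov}(c), for any fixed $a$ and large $N$ the form in \eqref{eq:W} is then at least
\[
R^2\big(h_N+a\|\xi\|^2-\av{\dG(\widetilde W+CR^{-1}\av k)}\big).
\]
If $p<4$, this is at least $-CR^2N$, while $J^*(W_N)$ is a multiple of $R^{2p_*-2}\gg R^2$.

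If $p=4$, then $J^*(W_N)=R^2/(2\mu)$. Choose $\mu<\mu'<\mu_*$. For all translates of $\widetilde W$ we have $\int\widetilde W|w|^2\le\frac{\mu'}2\|w\|_4^4+\frac1{2\mu'}$. By \eqref{eq:scal} and Lemma \ref{lem:limit},
\[
\inf_{\|w\|=1}\big(\E_0(w)+a|q_w|^2-\tfrac{\mu'}2\|w\|_4^4\big)=-Ce^{-a/\sigma}.
\]
By Proposition \ref{prop:low}(ii), the quantity in \eqref{eq:W} is at least $R^2\big(\frac1{2\mu}-\frac1{2\mu'}-Ce^{-a/\sigma}-o(1)\big)$. For large $a$ it tends to $+\infty$, as it does for $p<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
For $0\le W\in C_c(\R^2)$ we have $-NJ(\rho_X)\le-\dG(\varrho_N*W)+NJ^*(W)$. Testing with a well-prepared sequence for $w\in\X$ gives
\[
\limsup_NN^{-1}\inf\spec H_N^\mu\le\E_\nu(w)-\int W|w|^2+J^*(W).
\]
The infimum of the right-hand side over $W$ and $w$ is $e_\mu$. Together with Lemma \ref{lem:mf}, this proves the convergence of the energy.

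Let $\gamma$ be a weak Hilbert--Schmidt limit of $\gamma_{\Psi_N}$. Lemma \ref{lem:mf} gives $e_\mu+z\Tr(B\gamma)\ge e_\mu(zB)$ for $z>0$. Choose $u_z$ attaining $e_\mu(zB)$ up to $z^2$. Then $\Tr(B\gamma)\ge\av{u_z,Bu_z}-z$, and $u_z$ is a minimizing family for $e_\mu$ as $z\to0$. By Lemma \ref{lem:limit},
\[
\Tr(B\gamma)\ge\min_{u\in\mathcal M}\av{u,Bu}\qquad\text{for all }B .
\]
By the Hahn--Banach theorem, $\gamma$ lies in the closed convex hull of the compact set $\{\kb uu:u\in\mathcal M\}$. It is therefore the barycentre of a probability measure on that set. In particular $\Tr\gamma=1$, so the convergence holds in trace norm.

Finally, let $u\in\mathcal M$. By concavity, $\nn(|q_w|^2)\le\nn'(|q|^2)|q_w|^2+\kappa|q|^2$, with equality for $w=u$. Hence $u$ also minimizes $Q_\nu(w)+\nn'(|q|^2)|q_w|^2-J(|w|^2)$ among unit vectors. Setting $v=\sqrt\mu\,w$ gives the last assertion.
\end{proof}

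\appendix

\section{The zero-range Hamiltonian}\label{app:A}

The operators of Section \ref{sec:form} conserve the total momentum $P_0$. We fix $P_0$ and work with functions of the boson momenta, so that $\tau=\la+\sum_jk_j^2+\eta|P_0-\sum_jk_j|^2$. All estimates are uniform in $P_0$. A subscript $i$ on $\xi$, $\tau$ or $\Omega$ means that the variable $k_i$ is omitted. Then $\tau$ is comparable with $\tau_i+k_i^2$, and $\sqrt\tau$ is Lipschitz in each momentum. Completing the square gives $\tau=(1+\eta)|k_1-k_*|^2+\tau_*$, where $k_*$ and $\tau_*\ge\la$ do not depend on $k_1$.

We have $A_\chi^*\xi=(2\pi\sqrt N)^{-1}\sum_i\chi(k_i)\xi_i$ and $\Phi_\chi=d_\chi-\Xi_\chi$, where
\begin{gather*}
d_\chi=\frac1{4\pi^2}\int\chi(k_1)^2\Big(\frac1{(1+\eta)k_1^2+\ep_N}-\frac1\tau\Big)\ud k_1,\\
\av{\xi',\Xi_\chi\xi}=\frac{N-1}{4\pi^2}\int\frac{\chi(k_1)\chi(k_2)\,\overline{\xi_1'}\,\xi_2}\tau .
\end{gather*}
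For $\chi\equiv1$ these formulas define $G$ and $\Phi=d-\Xi$, with $d=\sigma\ln(\tau_*/\ep_N)$. By rearrangement,
\begin{equation}\label{eq:rearr}
\int\frac{\chi(k_1)^2}\tau\,\ud k_1\le\int\frac{\chi(k)^2\,\ud k}{(1+\eta)k^2+\la}.
\end{equation}

\subsection{The exchange term}
We need the exact coefficient of $\ln N$ in the norm of $\Xi_\chi$.

\begin{lemma}\label{lem:schur}
Let $N\ge2$, $\la>0$ and $m_i=(k_i^2/\tau_i)^{1/8}$. For symmetric $\xi,\xi'\ge0$ of norm one,
\[
\frac{N-1}{4\pi^2}\int\frac{\xi_1'\xi_2}\tau\le\frac{\ln N+\ln\ell}{4\pi}+C,\qquad (N-1)\int\frac{m_1\,\xi_1'\xi_2}\tau\le C\sqrt\ell .
\]
\end{lemma}

\begin{proof}
For $j\ge2$ let
\[
\rho=\la+\sum_{l\ge2}k_l^2,\qquad \rho_j=\rho-k_j^2,\qquad p_j(k)=\frac{\rho_j}{N\ell}+\min\{k^2,\sqrt{\rho_j}\,|k|\}.
\]
Apply the Cauchy--Schwarz inequality with the weight $p_2(k_2)/p_2(k_1)$ and use the symmetry. The two integrals, multiplied by $N-1$, are bounded by $I_0$ and $\sqrt{I_0I_2}$, where
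\[
I_n=\sup_{k_2,\dots,k_N}\sum_{j\ge2}p_j(k_j)\int\frac{(k^2/\rho)^{n/8}\,\ud k}{p_j(k)(k^2+\rho)} .
\]
The region $k^2\le\rho_j$ contributes to the inner integral at most $\pi\ln(1+N\ell)/\rho$ if $n=0$, and at most $C/\rho$ if $n=2$. The region $k^2>\rho_j$ contributes at most $C/\sqrt{\rho_j\rho}$ in both cases. Distinguishing $k_j^2\le\rho_j$ from $k_j^2>\rho_j$, we find
\[
\sum_j\frac{p_j(k_j)}\rho\le1+\frac1\ell,\qquad \sum_j\frac{p_j(k_j)}{\sqrt{\rho_j\rho}}\le\frac1\ell+\sqrt2\sum_j\frac{k_j^2}\rho\le3 .
\]
Thus $I_0\le\pi(\ln N+\ln\ell)+C$ and $I_2\le C$.
\end{proof}

\subsection{Removal of the cutoff}

\begin{proof}[Proof of Lemma \ref{lem:uv}]
For positive weights $p_i$ with $\sum_ip_i\le\tau$,
\begin{equation}\label{eq:CS}
|A_\chi^*\xi|^2\le\frac\tau{4\pi^2N}\sum_i\frac{\chi(k_i)^2|\xi_i|^2}{p_i}.
\end{equation}
Take $p_i=k_i^2+\la/N$, and use $\Omega_i^2\le C(\tau/\la)^{1/4}$ for $s\le1/8$. This gives
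\[
\|(\tau/\la)^{1/4}G_\chi\Omega\|^2\le\frac C\la\int\frac{\chi(k)^2\,\ud k}{(k^2+\la/N)(1+k^2/\la)^{1/4}}\le\frac{C\ell}\la .
\]
With $1-\chi$ in place of $\chi$, the bound is $C\la^{-1}(\la/\Lambda^2)^{1/4}$. This proves the statements on $G$.

By \eqref{eq:rearr}, \eqref{eq:eps} and the choice of $\la$,
\[
d_\chi\ge\sigma\ln\frac\la{2\ep_N}\ge\frac{\ln N+2\ln\ell}{4\pi}-C .
\]
Lemma \ref{lem:schur} then gives $\Phi_\chi\ge\frac1{4\pi}\ln\ell-C\ge1$.

The bracket in the definition of $d_\chi$ is bounded by $Ck_1^{-2}\min\{1,\sqrt{\tau_1}/|k_1|\}\le Ck_1^{-2}(\tau_1/k_1^2)^s$. Hence $|d-d_\chi|\le Cs^{-1}(\la/\Lambda^2)^s\Omega$. Moreover,
\[
1-\chi(k_1)\chi(k_2)\le\sum_{i=1,2}(k_i^2/\Lambda^2)^s\le(\la/\Lambda^2)^s\sum_{i=1,2}\Omega_i(1+m_i).
\]
With Lemma \ref{lem:schur}, this proves the bound on $\Phi-\Phi_\chi$.

By the resolvent identity, it remains to show that $\|\Omega\Phi_\chi^{-1}\Omega^{-1}\|\le1$, also for $\chi\equiv1$. The Hermitian part of $\Omega\,\Xi_\chi\Omega^{-1}$ has the kernel of $\Xi_\chi$ multiplied by $\cosh(s\ln(\tau_1/\tau_2))$. If $|k_1|\ge|k_2|$, then $\tau_1\le C\tau_2$ and $|\sqrt{\tau_1}-\sqrt{\tau_2}|\le C|k_1|$. Therefore $|\ln(\tau_1/\tau_2)|\le C\ln(1+|k_1|/\sqrt{\tau_1})$. By symmetry, for small $s$,
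\[
\cosh\big(s\ln(\tau_1/\tau_2)\big)-1\le Cs^2(m_1+m_2).
\]
By Lemma \ref{lem:schur}, $\Omega\,\Xi_\chi\Omega^{-1}$ is bounded, and its Hermitian part differs from $\Xi_\chi$ by at most $Cs^2\sqrt\ell=C$. Thus $d_\chi-\Omega\,\Xi_\chi\Omega^{-1}$ is a bounded perturbation of a self-adjoint operator and has real part at least $1$ for large $N$. Its inverse is $\Omega\Phi_\chi^{-1}\Omega^{-1}$, which therefore has norm at most one.
\end{proof}

\subsection{Unitary transformations}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Conjugation by $e^{\ii zD_N}$ turns \eqref{eq:cutoff} into $e^{2z}$ times the same operator with a dilated cutoff and binding energy $e^{-2z}\ep_N$. Letting $\Lambda\to\infty$ gives (c).

In cases (a) and (b), call the unitary operator $\U$. Let $\U'$ on $\HH_{N-1}$ be $e^{\ii S}|_{x_1=y}$ and $e^{\ii\dG(F)}$, respectively. Then $\U^{\pm1}$ is bounded on $H^1$, and the form $\mathsf V=\U^*\T\U-\T$ is bounded on $H^{1/2}$. Take $\chi=\chi_1(\cdot/\Lambda)$ with $\chi_1$ smooth, and let $\Lambda\to\infty$ at fixed $N$. We claim that $\U'^*A_\chi\U-A_\chi$ converges in norm from $H^{1/2}$ to $L^2$, to a limit $\mathsf C$. In case (a), $\mathsf C=0$, since $\|xv_\chi\|_{4/3}\to0$ and $H^{1/2}\subset L^4$. In case (b), $\mathsf C=\an((e^{-\ii F}-1)\delta_y)$, since $v_\chi\to\delta_0$ in $H^{-3/2}$.

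Let $\Psi=\phi+G\xi$ with $\xi\in D(\Omega)$; such vectors are dense in $\QQ_N$. By Lemma \ref{lem:uv}, $\Psi_\chi=\phi+G_\chi\xi$ converges to $\Psi$ in $H^{1/2}$, and $h_\chi[\Psi_\chi,\xi]\to h_N[\Psi]$. The first line of \eqref{eq:aux} gives
\[
h_\chi[\U\Psi_\chi,\U'\xi]\longrightarrow h_N[\Psi]+\av{\Psi,\mathsf V\Psi}-2\re\av{\xi,\mathsf C\Psi}.
\]
Now use the second line of \eqref{eq:aux}, with weak lower semicontinuity for the first term, Fatou's lemma for $d_\chi$, and dominated convergence for $\Xi_\chi$. It shows that $\U\Psi\in\QQ_N$, that its charge is $\U'\xi$, and that $h_N[\U\Psi]$ is at most this limit. The inequality extends to $\QQ_N$ by density. Applying it to $\U^{-1}$ turns it into an equality. The proof for $Q_0$ is the same, with $\Phi$ equal to the number $\alpha+\theta_\la$.
\end{proof}

\section{Regular solutions}\label{app:B}

Let $\G_{\la,\nu}$ be the Green's function of $-\Delta+\nu|x|^{-1}+\la$ with pole at the origin, for $\la>\nu^2$, and let
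\[
\theta_{\la,\nu}=\tfrac1{2\pi}\Big(\psi\big(\tfrac12+\tfrac\nu{2\sqrt\la}\big)+2\gamma_E+\ln(2\sqrt\la)\Big),
\]
with $\psi$ the digamma function. By \cite[Proposition 1.1]{BG}, the form of $H_{\nu,\alpha}+\la$ on $\phi+q\G_{\la,\nu}$ is
\begin{equation}\label{eq:BGform}
\av{\phi,(-\Delta+\nu|x|^{-1}+\la)\phi}+(\alpha+\theta_{\la,\nu})|q|^2 .
\end{equation}
The operator domain consists of those functions with $\phi$ in the Friedrichs domain and $\phi(0)=(\alpha+\theta_{\la,\nu})q$. The difference $R=\G_{\la,\nu}-\G_\la\in H^1$ solves $(-\Delta+\la)R=-\nu\G_{\la,\nu}/|x|$, and $R(0)=\theta_\la-\theta_{\la,\nu}$. Substituting $\phi_\la=\phi+qR$ in \eqref{eq:Q} shows that \eqref{eq:BGform} equals $Q_\nu+\la$. We solve \eqref{eq:formal} through an equation for the charge, as in \cite{AT,CCT}.

\begin{proof}[Proof of Proposition \ref{prop:data}(ii)]
Given $q_0\ne0$, put $\alpha_0=\alpha+\nn'(|q_0|^2)$ and $H=H_{\nu,\alpha_0}$. Fix $\omega>\nu^2$, and let $\varphi_\omega$ be the radial solution of $(-\Delta+\nu|x|^{-1}+\omega)\varphi_\omega=0$ with $\varphi_\omega(0)=1$. Consider the unit vectors $u_0$ which have compact support, are smooth away from the origin, and agree near the origin with
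\[
q_0\big(\G_{\omega,\nu}+(\alpha_0+\theta_{\omega,\nu})\varphi_\omega\big).
\]
As $q_0$ varies, they are dense among the unit vectors of $\D$, because $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1$. They satisfy $(H+\omega)u_0\in C_c^\infty(\R^2\setminus\{0\})$. Hence the charge $q_{\rm lin}$ of $e^{-\ii tH}u_0$ is smooth with bounded derivatives, and it extends smoothly to $t<0$ as $q_0e^{\ii\omega t}$.

Equation \eqref{eq:weak} reads $\ii\partial_tu=Hu+\mathfrak g(q)\mathbf q$. Here $\mathbf q\in\D^*$ is the charge functional and $\mathfrak g(q)=-\kappa q\ln(|q|^2/|q_0|^2)$. Modify $\mathfrak g$ outside an annulus $\delta\le|q|\le1/\delta$, which contains $q_0$ in its interior, so that $\mathfrak g\in C_c^\infty(\C)$. By \eqref{eq:BGform} and analytic continuation, $(H+z)^{-1}\mathbf q$ has charge $(\alpha_0+\theta_{z,\nu})^{-1}$. This is $O(1/\ln A)$ for $|\operatorname{Im}z|\ge A$ and large $A$. Duhamel's formula and the Laplace transform reduce the problem to
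\[
q=q_{\rm lin}-\mathsf I[\mathfrak g(q)],
\]
where $\mathsf I$ is a causal convolution operator of norm $O(1/\ln A)$ on $e^{At}L^2$. For large $A$ there is a unique solution, by contraction.

The equation also holds for $t<0$, where $\mathfrak g(q)=0$. By causality we can estimate time differences of step $h$ on bounded intervals. They are $O(h)$ in $L^2$, so $q\in H^1_{\rm loc}\subset C^{1/2}$. The differentiated equation then shows that the differences of $\dot q$ are $O(h^{1/2})$ in $L^2$, whence $\dot q\in L^4_{\rm loc}$. With this bound they are $O(h)$, so $q\in H^2_{\rm loc}$. Induction gives $q\in C^\infty$.

Since $\|(H+z)^{-1}\|_{\D^*\to\D}\le C|z|$ for $|\operatorname{Im}z|\ge A$, Duhamel's formula defines $u\in C^\infty([0,\infty);\D)$. By elliptic regularity $u$ is smooth for $x\ne0$. Thus $\vartheta u$ solves a linear Schr\"odinger equation whose potential is smooth with bounded derivatives, and whose datum and source are smooth and compactly supported. It follows that $\vartheta u$ is smooth with values in $\mathcal S(\R^2)$.

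As long as $q$ stays in the annulus, $u$ solves \eqref{eq:weak} and conserves $\|u\|$ and $\E_\nu(u)$. By \eqref{eq:coer}, $\|u\|_\D$ and $|q|$ remain bounded. Letting $\delta\to0$ gives the stated alternative. If $q(t_n)\to0$, then $u(t_n)$ approaches $H^1$ in the norm of $\D$. Hence $\E_\nu(u_0)$ is at least the bottom $-\min\{\nu,0\}^2$ of the Coulomb form on $H^1$. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCT} {\sc R.~Adami, F.~Boni, R.~Carlone, and L.~Tentarelli}, {\em Ground states for the planar NLSE with a point defect as minimizers of the constrained energy}, Calc. Var. Partial Differential Equations, 61 (2022).

\bibitem{AL} {\sc R.~Adami and J.~Lee}, {\em Microscopic derivation of a Schr\"odinger equation in dimension one with a nonlinear point interaction}, arXiv:2308.09674.

\bibitem{AT} {\sc R.~Adami and A.~Teta}, {\em A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal., 180 (2001).

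\bibitem{BG} {\sc F.~Boni and M.~Gallone}, {\em Two dimensional NLS ground states with attractive Coulomb potential and point interaction}, arXiv:2304.13629.

\bibitem{CFN} {\sc C.~Cacciapuoti, D.~Finco, and D.~Noja}, {\em Well posedness of the nonlinear Schr\"odinger equation with isolated singularities}, J. Differential Equations, 305 (2021).

\bibitem{CFNT1} {\sc C.~Cacciapuoti, D.~Finco, D.~Noja, and A.~Teta}, {\em The NLS equation in dimension one with spatially concentrated nonlinearities: the pointlike limit}, arXiv:1403.1401.

\bibitem{CFNT3} {\sc C.~Cacciapuoti, D.~Finco, D.~Noja, and A.~Teta}, {\em The point-like limit for a NLS equation with concentrated nonlinearity in dimension three}, arXiv:1511.06731.

\bibitem{CCT} {\sc R.~Carlone, M.~Correggi, and L.~Tentarelli}, {\em Well-posedness of the two-dimensional nonlinear Schr\"odinger equation with concentrated nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 36 (2019).

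\bibitem{CL} {\sc T.~Cazenave and P.-L. Lions}, {\em Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys., 85 (1982).

\bibitem{DFT} {\sc G.~F. Dell'Antonio, R.~Figari, and A.~Teta}, {\em Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor., 60 (1994).

\bibitem{DR} {\sc J.~Dimock and S.~G. Rajeev}, {\em Multi-particle Schr\"odinger operators with point interactions in the plane}, J. Phys. A, 37 (2004).

\bibitem{FN} {\sc D.~Finco and D.~Noja}, {\em Blow-up and instability of standing waves for the NLS with a point interaction in dimension two}, arXiv:2209.09537.

\bibitem{FS} {\sc R.~L. Frank and R.~Seiringer}, {\em Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669.

\bibitem{Fu} {\sc N.~Fukaya}, {\em Uniqueness and nondegeneracy of ground states for 2d-nonlinear scalar field equations with point interaction}, NoDEA, 32 (2025).

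\bibitem{FGI} {\sc N.~Fukaya, V.~Georgiev, and M.~Ikeda}, {\em On stability and instability of standing waves for 2d-nonlinear Schr\"odinger equations with point interaction}, J. Differential Equations, 321 (2022).

\bibitem{GH} {\sc M.~Griesemer and M.~Hofacker}, {\em From short-range to contact interactions in two-dimensional many-body quantum systems}, arXiv:2103.06834.

\bibitem{GL} {\sc M.~Griesemer and U.~Linden}, {\em Spectral theory of the Fermi polaron}, arXiv:1805.07229.

\bibitem{LP} {\sc J.~Lampart and P.~Pickl}, {\em Dynamics of a tracer particle interacting with excitations of a Bose--Einstein condensate}, Ann. Henri Poincar\'e, 23 (2022).

\bibitem{LS} {\sc J.~Lampart and J.~Schmidt}, {\em On Nelson-type Hamiltonians and abstract boundary conditions}, Comm. Math. Phys., 367 (2019).

\bibitem{LLP} {\sc T.~D. Lee, F.~E. Low, and D.~Pines}, {\em The motion of slow electrons in a polar crystal}, Phys. Rev., 90 (1953).

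\bibitem{Le} {\sc J.-M. L\'evy-Leblond}, {\em Nonsaturation of gravitational forces}, J. Math. Phys., 10 (1969).

\bibitem{LNSS} {\sc M.~Lewin, P.~T. Nam, S.~Serfaty, and J.~P. Solovej}, {\em Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math., 68 (2015).

\bibitem{LSo} {\sc E.~H. Lieb and J.~P. Solovej}, {\em Ground state energy of the one-component charged Bose gas}, Comm. Math. Phys., 217 (2001).

\bibitem{LT} {\sc E.~H. Lieb and L.~E. Thomas}, {\em Exact ground state energy of the strong-coupling polaron}, Comm. Math. Phys., 183 (1997).

\bibitem{MS} {\sc K.~My\'sliwy and R.~Seiringer}, {\em Microscopic derivation of the Fr\"ohlich Hamiltonian for the Bose polaron in the mean-field limit}, Ann. Henri Poincar\'e, 21 (2020).

\bibitem{Pi} {\sc P.~Pickl}, {\em Derivation of the time dependent Gross--Pitaevskii equation with external fields}, Rev. Math. Phys., 27 (2015).

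\bibitem{Te} {\sc L.~Tentarelli}, {\em A general review on the NLS equation with point-concentrated nonlinearity}, arXiv:2304.09086.

\bibitem{Ya} {\sc H.-T. Yau}, {\em Relative entropy and hydrodynamics of Ginzburg--Landau models}, Lett. Math. Phys., 22 (1991).

\end{thebibliography}

\end{document}
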